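\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\begin{document}

\title{A short proof of the Jacobson--Morozov--Kostant theorem in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
Let $G$ be a connected reductive group in odd characteristic $p$. Stewart and Thomas proved that conjugacy classes of $\fsl_2$-triples in $\Lie(G)$ correspond bijectively to nilpotent orbits exactly when $p$ exceeds the Coxeter number of $G$. We give a short proof of both implications which treats all root systems at once. The main step is to apply the pigeonhole principle to the Kac coordinates of a semisimple element. Together with one calculation with the Casimir operator, this is enough to run the classical conjugacy argument. No use is made of complete reducibility, associated cocharacters or the classification of nilpotent orbits.
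\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $k$, with Lie algebra $\g$. An \emph{$\fsl_2$-triple} in $\g$ is a triple $(e,h,f)$, possibly zero, with $[h,e]=2e$, $[h,f]=-2f$ and $[e,f]=h$. When $k=\C$, the assignment $(e,h,f)\mapsto e$ induces a map
\[\{G\text{-orbits of }\fsl_2\text{-triples in }\g\}\longrightarrow\{\text{nilpotent }G\text{-orbits in }\g\}\tag{*}\]
which is surjective by the Jacobson--Morozov theorem and injective by a theorem of Kostant \cite{Kos59}. In characteristic $p>0$, surjectivity persists for good primes, by work of Pommerening \cite{Pom80}, but injectivity depends on the size of $p$ relative to the Coxeter number $h(G)$. It was obtained for $p\geq 4h(G)-1$ by Springer and Steinberg \cite{SS70}, and for $p>3h(G)-3$ by Carter \cite[\S5.5]{Car93}, following Spaltenstein. The exact condition is $p>h(G)$. This is the main theorem of Stewart and Thomas \cite[Thm.~1.1]{ST18}, and our purpose is to reprove it, in the following explicit form.

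\begin{theorem}[Stewart--Thomas]\label{main}
Suppose that $k$ has characteristic $p>2$. Then \textup{(*)} is a bijection precisely when $p>h(G)$. In more detail:
\begin{enumerate}
\item Let $p>h(G)$. An element $e\in\g$ is the first member of an $\fsl_2$-triple if and only if it is nilpotent, and any two triples with first member $e$ are conjugate under the centraliser $G_e$.
\item Let $p\leq h(G)$. There are $\fsl_2$-triples $(e,h,f)$ and $(e,h,f')$, with $e$, $f$ and $f'$ non-zero and nilpotent, which are not $G$-conjugate.
\end{enumerate}
\end{theorem}

The proof in \cite{ST18} first establishes that $\fsl_2$-subalgebras are $G$-completely reducible when $p>h(G)$. For classical groups this comes from a semisimplicity theorem for small modules, while the exceptional groups are taken one at a time, with the help of tables of Jordan blocks. Injectivity is then deduced using associated cocharacters and the classification of indecomposable restricted $\fsl_2$-modules, and surjectivity is quoted from \cite{Pom80}. Goodwin and Pengelly \cite{GP24} later gave another proof for classical groups by means of the natural module. They also found, for each odd $p$, the largest closed $G$-stable subvariety of the nilpotent cone on which uniqueness holds. That refinement was extended to exceptional groups in \cite{GPST25}, using the classification of nilpotent orbits and machine computation. We do not address these refinements, or the results of \cite{ST18} on subalgebras.

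Our argument rests on a statement which does not mention $\fsl_2$.

\begin{theorem}\label{eigen}
Suppose that $p>h(G)$, and let $x\in\g$ and $0\neq c\in k$. Then the generalised $c$-eigenspace of $\ad x$ lies in the Lie algebra of the unipotent radical of a Borel subgroup of $G$.
\end{theorem}

The reason is easy to see when $G=\mathrm{GL}_n$, $c=1$ and $x$ is diagonal with entries in $\F_p$. As $n<p$, some residue is not an eigenvalue of $x$. Cutting the cycle $\F_p$ at that residue puts the eigenspaces of $x$ in a linear order, for which every $y$ with $[x,y]=y$ is strictly triangular. In general the extended Dynkin diagram takes the place of the cycle.

Applied to a triple $(e,h,f)$, Theorem \ref{eigen} shows that $(\ad e)^{p-2}$ kills the $2$-eigenspace of $\ad h$. The Casimir operator converts this into the injectivity of $(\ad e)^2$ on the generalised $(-2)$-eigenspace, and that is all the representation theory which a proof of conjugacy needs.

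Several ingredients are borrowed. Kac coordinates originate in \cite{Kac69}, and reading off the degree one part of a periodic grading from them is standard in the theory of $\theta$-groups \cite{Vin76}. For their use with toral elements in characteristic $p$, see \cite{Ser06} and \cite{Pre17,Ami17}. The Casimir calculation is of a familiar kind; compare \cite{Jac58} and \cite[\S5.4]{Car93}. Proposition \ref{conj} adapts Kostant's argument, and Proposition \ref{exist} is the usual characteristic zero induction \cite[\S3.3]{CM93}, which turns out to need only a non-degenerate Killing form. The idea of obtaining counterexamples by reducing a principal triple modulo $p$ is taken from \cite[\S4.1]{ST18}; we replace the type-by-type analysis given there with the evaluation of one determinant.

\section{Preliminaries}

\subsection{Notation}\label{notation}
From now on $k$ has characteristic $p>2$. Given a maximal torus $T$ of $G$, we write $\ft=\Lie(T)$, $R$ for the root system, $W$ for the Weyl group and $\g_\alpha$ for the root spaces. We put $h_\alpha=d\alpha^\vee(1)$ and choose $e_\alpha\in\g_\alpha$ with $[e_\alpha,e_{-\alpha}]=h_\alpha$. The Coxeter number $h(G)$ is one more than the largest height of a root, and is $0$ if $R$ is empty.

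For $x\in\g$, the centralisers of $x$ are denoted $G_x$ and $\g_x$, and $\g(x;c)$ is the generalised $c$-eigenspace of $\ad x$. We use the following textbook facts \cite[4.4, 9.1, 11.8, 13.19]{Bor91}. There is a Jordan decomposition $x=x_s+x_n$ in $\g$, preserved by differentials of homomorphisms; in particular $\g(x;c)$ is the $c$-eigenspace of $\ad x_s$. A semisimple element $s\in\g$ lies in the Lie algebra of a maximal torus, and $G_s^\circ$ is reductive with Lie algebra $\g_s$.

Let $G'$ be the derived group of $G$. Since $G/G'$ is a torus, its Lie algebra is abelian and has no non-zero nilpotent elements. So $\Lie(G')$ contains all the nilpotent elements and all the $\fsl_2$-triples of $\g$, and in proving Theorem \ref{main}(i) we are free to replace $G$ by $G'$.

\subsection{The Killing form}
The next lemma is well known (see \cite[I.4--5]{SS70}), and the argument for its second assertion is Richardson's \cite{Ric67}. We include the proof for completeness.

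\begin{lemma}\label{killing}
Let $G$ be semisimple and $p>h(G)$. Then the Killing form $\kappa$ of $\g$ is non-degenerate, and $\Lie(G_x)=\g_x$ for all $x\in\g$.
\end{lemma}

\begin{proof}
The scalar $\kappa(h_\alpha,h_\alpha)$ is the image in $k$ of the integer $q(\alpha)=\sum_{\beta\in R}\langle\beta,\alpha^\vee\rangle^2$. Let $\theta$ be the highest root of the component of $R$ containing $\alpha$. We have $\langle\beta,\theta^\vee\rangle\in\{0,1\}$ for positive roots $\beta\neq\theta$, and $\sum_{\beta>0}\langle\beta,\theta^\vee\rangle=2\hgt\theta^\vee$. Thus $q(\theta)=4(1+\hgt\theta^\vee)$, where $1+\hgt\theta^\vee\leq1+\hgt\theta<p$ because $\theta$ is long. By $W$-invariance, $q(\alpha)/q(\theta)=|\theta|^2/|\alpha|^2$. This ratio is $1$ or $2$, or else it is $3$ and $p>h(G)\geq6$. Hence $\kappa(h_\alpha,h_\alpha)\neq0$.

Invariance of $\kappa$ gives $\kappa(t,h_\alpha)=d\alpha(t)\,\kappa(e_\alpha,e_{-\alpha})$ for $t\in\ft$, so $\kappa(e_\alpha,e_{-\alpha})\neq0$ for every $\alpha$. The radical of $\kappa$ is $T$-stable, so it lies in $\ft$, and by the same identity it is killed by every $d\alpha$. But the $d\alpha$ span $\ft^*$, since the determinant of the Cartan matrix of an irreducible root system is at most its Coxeter number, and so is prime to $p$. Therefore $\kappa$ is non-degenerate.

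It follows that $\ad$ is injective and that $\gl(\g)=\ad\g\oplus\fc$, where $\fc$ is the orthogonal complement for the trace form and $[\fc,\ad\g]\subseteq\fc$. The tangent space at $\ad x$ to its $\mathrm{GL}(\g)$-conjugacy class is $[\gl(\g),\ad x]$, which meets $\ad\g$ in $\ad[\g,x]$. Consequently $\dim G\cdot x\leq\dim[\g,x]$, that is, $\dim G_x\geq\dim\g_x$. As $\Lie(G_x)\subseteq\g_x$, equality holds.
\end{proof}

\section{Eigenspaces and Kac coordinates. Proof of Theorem \ref{eigen}}

We need one fact about affine Weyl groups \cite[\S4.8]{Hum90}. If $R$ is irreducible, then every orbit of $W\ltimes p\Z R^\vee$ on $\Hom(\Z R,\mathbb{R})$ meets the closed alcove defined by $0\leq\lambda(\alpha)\leq p$ for all positive roots $\alpha$.

\begin{lemma}\label{kac}
Suppose that $p>h(G)$, and let $\varphi:\Z R\to\F_p$ be a homomorphism. Then $\Sigma=\{\alpha\in R:\varphi(\alpha)=1\}$ is contained in a system of positive roots.
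\end{lemma}

\begin{proof}
We may assume that $R$ is irreducible. Lift $\varphi$ to a homomorphism $\lambda:\Z R\to\Z$. Translating $\lambda$ by $p\Z R^\vee$ does not change $\varphi$, so we may choose $\lambda$ and a base $\alpha_1,\dots,\alpha_r$ of $R$ such that $\lambda$ lies in the closed alcove. Let $\theta=\sum_{i=1}^ra_i\alpha_i$ be the highest root, and put $\alpha_0=-\theta$ and $a_0=1$. The Kac coordinates $s_0=p-\lambda(\theta)$ and $s_i=\lambda(\alpha_i)$, for $1\leq i\leq r$, are non-negative integers. Each $s_i$ reduces to $\varphi(\alpha_i)$ modulo $p$, and
\[\sum_{i=0}^ra_is_i=p>h(G)\geq\sum_{i=0}^ra_i.\]
Hence $s_j\geq2$ for some $j$.

Every root can be written as $\alpha=\sum_{i=0}^rn_i\alpha_i$ with integers $0\leq n_i\leq a_i$: take its expression in simple roots and, if it is negative, add the relation $\sum_{i=0}^ra_i\alpha_i=0$. The integer $\sum n_is_i$ then lies between $0$ and $p$ and reduces to $\varphi(\alpha)$. If $\alpha\in\Sigma$ it must equal $1$, which forces $n_j=0$. So $\Sigma$ consists of non-negative combinations of the linearly independent roots $\alpha_i$ with $i\neq j$. Choose a real linear form which is positive on these $r$ roots and vanishes on no root. The positive system that it defines contains $\Sigma$.
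\end{proof}

\begin{proof}[Proof of Theorem \ref{eigen}]
Choose $T$ with $x_s\in\ft$. As $c\neq0$, the space $\g(x;c)$ is the sum of the $\g_\alpha$ with $d\alpha(x_s)=c$. Take an $\F_p$-linear map $\pi:k\to\F_p$ with $\pi(c)=1$, and apply Lemma \ref{kac} to $\varphi(\alpha)=\pi(d\alpha(x_s))$.
\end{proof}

\section{Conjugacy and existence of $\fsl_2$-triples. Proof of Theorem \ref{main}(i)}

Throughout this section $p>h(G)$.

\begin{lemma}\label{inj}
Let $(e,h,f)$ be an $\fsl_2$-triple in $\g$. Then $e$ is nilpotent and $(\ad e)^2$ is injective on $\g(h;-2)$.
\end{lemma}

\begin{proof}
Write $E$, $H$, $F$ for $\ad e$, $\ad h$, $\ad f$. By Theorem \ref{eigen}, the space $\g(h;2)$ lies in the sum of the positive root spaces for a suitable Borel subgroup. It contains $e$, so $e$ is nilpotent. Moreover $E^{p-2}\g(h;2)$ lies in the sum of the root spaces of height at least $p-1\geq h(G)$. There are no such roots, so
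\begin{equation}\label{vanish}E^{p-2}\g(h;2)=0.\end{equation}

The Casimir operator
\begin{equation}\label{casimir}\Omega=(H+1)^2+4FE=(H-1)^2+4EF\end{equation}
commutes with $E$, $H$ and $F$. Suppose that $\g(h;-2)\cap\ker E^2\neq0$. This space is stable under $H$ and $\Omega$, so it contains a vector $v\neq0$ with $Hv=-2v$ and $\Omega v=\omega v$ for some $\omega\in k$. The vectors $v$ and $Ev$ have $H$-weights $-2$ and $0$, so by (\ref{casimir}) the operator $4FE$ multiplies each of them by $\omega-1$. Thus
\[0=16F^2E^2v=(\omega-1)^2v,\]
and $\omega=1$. Since $F^{j-1}v$ has weight $-2j$, the second expression in (\ref{casimir}) now gives
\[EF^jv=-j(j+1)F^{j-1}v\qquad(j\geq1).\]
The scalar here is non-zero for $1\leq j\leq p-2$, so $E^{p-2}F^{p-2}v\neq0$. But $F^{p-2}v$ has weight $-2(p-1)=2$, and this contradicts (\ref{vanish}).
\end{proof}

\begin{prop}\label{conj}
Any two $\fsl_2$-triples $(e,h,f)$ and $(e,h',f')$ in $\g$ are conjugate under $G_e$.
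\end{prop}

\begin{proof}
By \S\ref{notation} we may take $G$ to be semisimple. Put $\m=\g_e\cap[e,\g]$, which is stable under $\ad h$. The group $G_e$ acts on the affine space
\[X=\{x\in[e,\g]:[x,e]=2e\}=h+\m,\]
and $h'\in X$. Suppose that $z\in\m$ commutes with $h$. Since $\ad e$ maps each $\g(h;c)$ into $\g(h;c+2)$, we can write $z=[e,y]$ with $y\in\g(h;-2)$. Then $(\ad e)^2y=0$, so $y=0$ by Lemma \ref{inj}, and $z=0$. It follows that $[\m,h]=\m$.

By Lemma \ref{killing} we have $\m\subseteq\Lie(G_e)$, so the orbit map $G_e\to X$, $g\mapsto g\cdot h$, has surjective differential at the identity. Hence $G_e\cdot h$ is open in $X$. The same holds for $G_e\cdot h'$. As $X$ is irreducible the two orbits meet, and we may assume that $h'=h$. Now $f-f'$ lies in $\g(h;-2)$ and commutes with $e$, so $f=f'$ by Lemma \ref{inj}.
\end{proof}

\begin{prop}\label{exist}
Every nilpotent $e\in\g$ is the first member of an $\fsl_2$-triple.
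\end{prop}

\begin{proof}
We use induction on $\dim G$, and may again take $G$ to be semisimple. Suppose first that some element of $\g_e$ has semisimple part $s\neq0$. Then $e$ lies in $\g_s$, the Lie algebra of the reductive group $M=G_s^\circ$. Lemma \ref{killing} shows that $\g$ has trivial centre, so $M\neq G$. If we choose $T$ with $s\in\ft$, the roots of $M$ form a subsystem of $R$. For the induced positive system, the height of a positive root of $M$ is at most its height in $R$. Hence $h(M)\leq h(G)<p$, and the inductive hypothesis applies.

We may therefore suppose that every element of $\g_e$ is nilpotent. Note that $\kappa(y,z)=0$ whenever $z$ is nilpotent and commutes with $y$, since $\ad y\ad z$ is then nilpotent. Also $[e,\g]=\g_e^\perp$, as $\kappa$ is invariant and non-degenerate. Thus $e\in[e,\g]$, and there is $h\in\g$ with $[h,e]=2e$. Replacing $h$ by $h_s$, we may assume that $h$ is semisimple.

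The space $\g_e$ is $\ad h$-stable, so it is spanned by vectors $z$ with $[h,z]=cz$ for some $c\in k$. If $c=0$ then $\kappa(h,z)=0$ by the observation above, and if $c\neq0$ then $\kappa(h,z)=c^{-1}\kappa(h,[h,z])=0$. Therefore $h\in\g_e^\perp$, say $h=[e,y]$. If $f$ is the component of $y$ in the $(-2)$-eigenspace of $\ad h$, then $(e,h,f)$ is an $\fsl_2$-triple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Combine the first assertion of Lemma \ref{inj} with Propositions \ref{conj} and \ref{exist}.
\end{proof}

\section{Principal triples modulo $p$. Proof of Theorem \ref{main}(ii)}

In this section $p$ may be bad for $G$. Fix a base $\alpha_1,\dots,\alpha_r$ of $R$, write $e_i$, $h_i$, $f_i$ for $e_{\alpha_i}$, $h_{\alpha_i}$, $e_{-\alpha_i}$, and let $A=(\langle\alpha_i,\alpha_j^\vee\rangle)$ be the Cartan matrix. Since $[e_i,f_j]=\delta_{ij}h_i$, each solution $b\in k^r$ of the linear system
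\begin{equation}\label{system}Ab=(2,\dots,2)^{\mathsf T}\end{equation}
gives an $\fsl_2$-triple
\begin{equation}\label{triple}e=\sum_ib_ie_i,\qquad h=\sum_ib_ih_i,\qquad f=\sum_if_i.\end{equation}
We look for a solution in which some coordinate vanishes. This uses two classical facts about the exponents $m_1,\dots,m_r$ of $W$. First, under a principal $\fsl_2$-triple the complex semisimple Lie algebra with root system $R$ is a direct sum of irreducible modules of dimensions $2m_1+1,\dots,2m_r+1$ \cite{Kos59}. Second, for an irreducible root system with Coxeter number $n$, every integer $1\leq m<n$ prime to $n$ is an exponent \cite[\S3.20]{Hum90}.

\begin{lemma}\label{zero}
If $p\leq h(G)$, then \textup{(\ref{system})} has a solution $b\in\F_p^r$ with $b_j=0$ for some $j$.
\end{lemma}

\begin{proof}
Write the sum of the positive coroots as $\sum c_i\alpha_i^\vee$. The integer vector $c=(c_i)$ solves (\ref{system}), and over $\C$ the corresponding triple (\ref{triple}) is principal. Its zero weight space is the Cartan subalgebra, on which $\ad f\ad e$ acts by $t\mapsto\sum c_i\alpha_i(t)h_i$. In the basis $h_1,\dots,h_r$ this map has matrix $\mathrm{diag}(c_1,\dots,c_r)A$. On the other hand, $fe$ acts as $m(m+1)$ on the zero weight space of the irreducible $\fsl_2(\C)$-module of dimension $2m+1$. Taking determinants, we obtain
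\[c_1\cdots c_r\,\det A=\prod_{i=1}^rm_i(m_i+1).\]

Some component of $R$ has Coxeter number $h(G)$. So $h(G)-1$ is an exponent, and if $p$ does not divide $h(G)$ then $p$ is an exponent too. Either way, $p$ divides the right-hand side. If $p$ divides some $c_j$, let $b$ be the reduction $\bar c$ of $c$ modulo $p$. Otherwise $p$ divides $\det A$. In that case choose $u\in\F_p^r$ and $j$ with $Au=0$ and $u_j\neq0$, and put $b=\bar c-(\bar c_j/u_j)u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Take $b$ and $j$ from Lemma \ref{zero}, form the triple (\ref{triple}) in $\g$, and set $f'=f-f_j$. As $[e,f_j]=b_jh_j=0$, the triple $(e,h,f')$ is also an $\fsl_2$-triple. The elements $e$, $f$ and $f'$ are nilpotent. They are non-zero because $[e,f]=[e,f']=h$ and $d\alpha_1(h)=2\neq0$.

It remains to see that $f$ and $f'$ are not conjugate, which is the standard argument distinguishing regular nilpotent elements. Let $B$ be the Borel subgroup corresponding to the negative roots, and let $\n$ be the sum of the negative root spaces. The set $\n^\circ$ of elements of $\n$ in which every $f_i$ has non-zero coefficient is $B$-stable; it contains $f$ but not $f'$. Suppose that $g\cdot f=f'$, and use the Bruhat decomposition to write $g=g_1\dot wg_2$ with $g_1,g_2\in B$ and $w\in W$. Then $\dot w$ carries $g_2\cdot f\in\n^\circ$ to $g_1^{-1}\cdot f'\in\n$. So $w$ sends every $-\alpha_i$ to a negative root, whence $w=1$ and $g\in B$. This gives $f'\in\n^\circ$, a contradiction.
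\end{proof}

{\footnotesize
\begin{thebibliography}{GPST25}

\bibitem[Ami17]{Ami17}
F.~Amicone, \emph{Classification of balanced toral elements of exceptional Lie algebras}, arXiv:1705.10758 (2017).

\bibitem[Bor91]{Bor91}
A.~Borel, \emph{Linear algebraic groups}, second ed., Graduate Texts in Mathematics, vol.~126, Springer, New York, 1991.

\bibitem[Car93]{Car93}
R.~W. Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, Chichester, 1993.

\bibitem[CM93]{CM93}
D.~H. Collingwood and W.~M. McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, New York, 1993.

\bibitem[GP24]{GP24}
S.~M. Goodwin and R.~Pengelly, \emph{On $\fsl_2$-triples for classical algebraic groups in positive characteristic}, Transform. Groups \textbf{29} (2024), 1005--1027.

\bibitem[GPST25]{GPST25}
S.~M. Goodwin, R.~Pengelly, D.~I. Stewart, and A.~R. Thomas, \emph{Monogamous subvarieties of the nilpotent cone}, Pacific J. Math. \textbf{336} (2025), no.~1--2; arXiv:2406.20025.

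\bibitem[Hum90]{Hum90}
J.~E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge Studies in Advanced Mathematics, vol.~29, Cambridge University Press, Cambridge, 1990.

\bibitem[Jac58]{Jac58}
N.~Jacobson, \emph{A note on three dimensional simple Lie algebras}, J. Math. Mech. \textbf{7} (1958), 823--831.

\bibitem[Kac69]{Kac69}
V.~G. Kac, \emph{Automorphisms of finite order of semisimple Lie algebras}, Funct. Anal. Appl. \textbf{3} (1969), 252--254.

\bibitem[Kos59]{Kos59}
B.~Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. \textbf{81} (1959), 973--1032.

\bibitem[Pom80]{Pom80}
K.~Pommerening, \emph{\"Uber die unipotenten Klassen reduktiver Gruppen. II}, J. Algebra \textbf{65} (1980), 373--398.

\bibitem[Pre17]{Pre17}
A.~Premet, \emph{A modular analogue of Morozov's theorem on maximal subalgebras of simple Lie algebras}, Adv. Math. \textbf{311} (2017), 833--884.

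\bibitem[Ric67]{Ric67}
R.~W. Richardson, \emph{Conjugacy classes in Lie algebras and algebraic groups}, Ann. of Math. (2) \textbf{86} (1967), 1--15.

\bibitem[Ser06]{Ser06}
J.-P. Serre, \emph{Coordonn\'ees de Kac}, Oberwolfach Rep. \textbf{3} (2006), 1787--1790.

\bibitem[SS70]{SS70}
T.~A. Springer and R.~Steinberg, \emph{Conjugacy classes}, Seminar on Algebraic Groups and Related Finite Groups, Lecture Notes in Mathematics, vol.~131, Springer, Berlin, 1970, pp.~167--266.

\bibitem[ST18]{ST18}
D.~I. Stewart and A.~R. Thomas, \emph{The Jacobson--Morozov theorem and complete reducibility of Lie subalgebras}, Proc. Lond. Math. Soc. (3) \textbf{116} (2018), 68--100; arXiv:1507.06234.

\bibitem[Vin76]{Vin76}
E.~B. Vinberg, \emph{The Weyl group of a graded Lie algebra}, Math. USSR-Izv. \textbf{10} (1976), 463--495.

\end{thebibliography}}

\end{document}
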